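\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ot}{\otimes}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ha}{\widehat{\mathfrak{a}}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\DV}{\mathfrak{D}^{\rho}_{\tau}(V)}
\newcommand{\la}{\langle}
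\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\PDer}{PDer}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Deforming vertex algebras by noncommutative twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jing, Kong, Li and Tan deformed a vertex algebra $V$ into a quantum vertex algebra by using a compatible action and coaction of a nonlocal vertex bialgebra. They assumed that the bialgebra is cocommutative and that the action is commutative and invertible. We remove the first two assumptions for nondegenerate $V$, remove all three for irreducible $V$ of countable dimension, and show that for degenerate $V$ commutativity cannot be dropped. We then construct twists with noncommuting components and answer the question of Etingof and Kazhdan whether every classical $r$-matrix on a vertex algebra can be quantized. The answer is positive for all finitely generated simple rational vertex operator algebras and for all lattice vertex algebras. In general it is negative.
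\end{abstract}

\maketitle

\section{Introduction}

Quantum vertex operator algebras were introduced by Etingof and Kazhdan \cite{EK5} as formal deformations of vertex algebras in which locality is governed by a unitary solution $\cS(x)=1+\hbar s(x)+\cdots$ of the quantum Yang-Baxter equation. Their counterparts over $\C$, the (weak) quantum vertex algebras, are due to Li \cite{Li1}. The first order term $s(x)$ is called a classical $r$-matrix on the underlying vertex algebra. In \cite[\S 1.5]{EK5} it was asked whether every classical $r$-matrix on a vertex algebra has a quantization.

In \cite{JKLT}, Jing, Kong, Li and Tan gave a general construction of quantum vertex algebras. Its input is a vertex algebra $V$ with an action $\tau$ and a compatible coaction $\rho$ of a nonlocal vertex bialgebra $H$ (see \cite{Li4}). Its output $\DV$ is the space $V$ with the new vertex operators
$$\sum Y(u_{(1)},x)\tau(u_{(2)},x),\qquad\text{where }\rho(u)=\sum u_{(1)}\ot u_{(2)}.$$
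Their main theorem \cite[Theorem 3.6]{JKLT} states that $\DV$ is a quantum vertex algebra if $H$ is cocommutative, $\tau$ has a convolution inverse which is again a compatible action, and all the operators $\tau^{\pm1}(h,x)$ commute. An $\hbar$-adic version was given in \cite{JKLT2}. More recently, Kong \cite{K2} recast the construction in terms of Sun's twistors and allowed $V$ itself to be a quantum vertex algebra.

The question of Etingof and Kazhdan has been settled for particular families. Constant $r$-matrices, and $r$-matrices with commuting components, were quantized in \cite[\S\S 1.6, 1.8]{EK5}. The second family is the one to which the theorem of \cite{JKLT} belongs (see Remark \ref{rem:abelian}). Quantum affine vertex algebras were constructed from explicit $R$-matrices of type $A$ in \cite{EK5,BJK2} and of types $B$, $C$, $D$ in \cite{BJK,Ko}, and from Drinfeld presentations in \cite{K1}. To our knowledge, the general question has remained open.

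In this paper, we determine what happens without commutativity, first for the algebras $\DV$ and then for the quantization problem.

We now describe the results. Let $H$ be an arbitrary nonlocal vertex bialgebra. We prove in Theorem \ref{thm:H} that $\DV$ is always a nonlocal vertex algebra, and that it is a weak quantum vertex algebra when $\tau$ is invertible. If in addition $V$ is nondegenerate, it is a quantum vertex algebra. If $V$ is irreducible of countable dimension, then $\DV$ is a quantum vertex algebra {\em with no assumption on $H$, $\tau$, $\rho$ beyond compatibility}. Theorem \ref{thm:H} contains \cite[Theorem 3.6]{JKLT}. Some hypothesis is necessary: in Proposition \ref{prop:weak} we give an example in which $\DV$ is a weak quantum vertex algebra but is not a quantum vertex algebra for any choice of $\cS(x)$.

To reach $r$-matrices with noncommuting components we replace $H$ by a Lie bialgebra built from the $r$-matrix. Our main result, Theorem \ref{thm:main}, quantizes every classical $r$-matrix which is implementable in the sense of Definition \ref{de:impl}. By Section 6, this covers:
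\begin{itemize}
\item every classical $r$-matrix on a finitely generated vertex algebra $V$ with $\End_V(V)=\C$ and $\Ext^1_V(V,V)=0$, in particular on a finitely generated simple rational vertex operator algebra or a lattice vertex algebra;
\item every classical $r$-matrix without a pole on a finitely generated vertex algebra;
\item every unitary solution of the classical Yang-Baxter equation with spectral parameter for a simple Lie algebra $\g$, acting on any vertex algebra which contains $\g$-currents of any level.
\end{itemize}
On the other hand, Theorem \ref{thm:no} exhibits a classical $r$-matrix on the free commutative vertex algebra with four generators which cannot be quantized even modulo $\hbar^3$. Thus {\em the question of Etingof and Kazhdan has a negative answer in general.}

The proof of Theorem \ref{thm:main} uses the universal twist from the quantization of Lie bialgebras \cite{EK1,EK2,Sev}. For constant $r$-matrices this idea is in \cite[\S 1.6]{EK5}, and the passage from an $r$-matrix with spectral parameter to Lie bialgebras attached to several points goes back to \cite{EK3}. A pole of $s(x)$ causes two difficulties. First, the twist contains terms in which both components of $s$ act at the same point. We give these terms a meaning by lifting pseudo-derivations to operators on $V$. Second, the lift is only projective. As for affine Lie algebras, we correct this by adjoining a derivation. That derivation need not act on $V$, but we show that it drops out of the twist. The associator also drops out, because $s(x)$ is unitary.

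The sections are arranged as follows. Section 2 contains the definitions and a twisting theorem. Section 3 treats the algebras $\DV$. The quantization theorem is proved in Section 4 and the counterexample is given in Section 5. Section 6 contains the applications.

Vector spaces are over $\C$ unless another field is named, $\N$ denotes the nonnegative integers, and $\sigma$ denotes the flip of two tensor factors. An expression $f(x\pm z)$ is expanded in nonnegative powers of $z$. Modules for vertex algebras are not assumed to be graded.

\section{Twists of vertex algebras}

In this section, we fix the terminology and prove the twisting theorem on which Sections 3 and 4 both rely.

\subsection{Quantum vertex algebras and classical $r$-matrices}
Write $x_{ij}=x_i-x_j$ and set
$$\R=\C[[x_{13},x_{23}]][x_{12}^{-1},x_{13}^{-1},x_{23}^{-1}].$$
A linear map $A(x):V\ot V\to V\ot V\ot\C((x))$ is regarded as a $\C((x))$-linear operator. We denote by $A^{ij}$ the operator $A(x_{ij})$ acting on the factors $i$ and $j$, in this order, of $V^{\ot3}\ot\R$.

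A {\em nonlocal vertex algebra} is a vector space $V$ with a vector $\vac$ and a linear map
$$Y(x):V\ot V\to V((x)),\qquad u\ot v\mapsto Y(u,x)v=\sum_n u_nv\,x^{-n-1},$$
such that $Y(\vac,x)=1$, $Y(v,x)\vac\in v+xV[[x]]$, and for $u,v\in V$ there is $k\in\N$ with
\begin{equation}\label{eq:nlva}
\begin{gathered}
x_{12}^kY(u,x_1)Y(v,x_2)\in\Hom(V,V((x_1,x_2))),\\
\big(x_{12}^kY(u,x_1)Y(v,x_2)\big)|_{x_1=x_2+z}=z^kY(Y(u,z)v,x_2).
\end{gathered}
\end{equation}
Put $\D v=v_{-2}\vac$. We write $Y^{12}=Y(x_{12})\ot1$ and $Y^{23}=1\ot Y(x_{23})$. These maps are defined on $V^{\ot3}\ot\R$ by embedding $\R$ in $\C((x_{23}))((x_{12}))$ and in $\C((x_{13}))((x_{23}))$, respectively.

\begin{de}
A nonlocal vertex algebra $V$ is a {\em weak quantum vertex algebra} if some $\cS(x):V\ot V\to V\ot V\ot\C((x))$ satisfies {\em $\cS$-locality}: for $u,v\in V$ there is $k\in\N$ such that for all $w\in V$,
$$(x-z)^kY(x)(1\ot Y(z))(\cS(x-z)(u\ot v)\ot w)=(x-z)^kY(v,z)Y(u,x)w.$$
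The pair $(V,\cS)$ is a {\em quantum vertex algebra} if moreover
\begin{gather*}
\cS^{12}\cS^{13}\cS^{23}=\cS^{23}\cS^{13}\cS^{12},\qquad \cS^{21}\cS^{12}=1,\\
[\D\ot1,\cS(x)]=-\cS'(x),\qquad \cS(x_{23})Y^{12}=Y^{12}\cS^{23}\cS^{13}.
\end{gather*}
These are the Yang-Baxter equation, unitarity, the shift condition and the hexagon identity.
\end{de}

One calls $V$ {\em nondegenerate} if for each $n$ the map
$$f\ot v_1\ot\cdots\ot v_n\mapsto fY(v_1,x_1)\cdots Y(v_n,x_n)\vac$$
is injective on $\C((x_1))\cdots((x_n))\ot V^{\ot n}$, and {\em irreducible} if it is an irreducible $V$-module. We need the following results of Li (see \cite[Section 5]{Li1} for (a) and (b), and \cite[Corollary 3.10]{Li2} for (c)):

\begin{prop}\label{prop:Li}
Let $V$ be a nonlocal vertex algebra.

{\rm(a)} $\cS$-locality is equivalent to
\begin{equation}\label{eq:skew}
Y(x)\cS(x)=e^{x\D}Y(-x)\sigma.
\end{equation}

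{\rm(b)} If $\cS$-locality holds and $\cS(x)(v\ot u)=\sum_iv^{(i)}\ot u^{(i)}\ot f_i(x)$, then the $\cS$-Jacobi identity holds, and in particular
\begin{equation}\label{eq:comm}
u_0Y(v,x)-\sum_i\Res_zf_i(x-z)Y(v^{(i)},x)Y(u^{(i)},z)=Y(u_0v,x).
\end{equation}

{\rm(c)} If $V$ is irreducible of countable dimension, then $V$ is nondegenerate.
\end{prop}

\begin{rem}\label{rem:inj}
Let $V$ be nondegenerate. As $Y(u,x_1)Y(v,x_2)\vac=e^{x_2\D}Y(u,x_1-x_2)v$, the map $Y(x)$ is injective on $V\ot V\ot\C((x))$. Taking coefficients of the powers of $x_{23}$, respectively $x_{13}$, we see that $Y^{12}$ and $Y^{23}$ are injective. Note also that a free commutative vertex algebra $S(\C[\D]\ot U)$ with $\dim U<\infty$ is nondegenerate, since it is a subalgebra of the irreducible Heisenberg vertex algebra of $U\oplus U^*$.
\end{rem}

\begin{de}[\cite{EK5}]
A {\em classical $r$-matrix} on a vertex algebra $V$ is a linear map $s(x):V\ot V\to V\ot V\ot\C((x))$ such that
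\begin{gather}
[s^{12},s^{13}]+[s^{12},s^{23}]+[s^{13},s^{23}]=0,\label{eq:cybe}\\
s^{21}=-s^{12},\qquad[\D\ot1,s(x)]=-s'(x),\qquad s(x_{23})Y^{12}=Y^{12}(s^{13}+s^{23}).\label{eq:chex}
\end{gather}
A {\em quantization} of $(V,s)$ consists of a vacuum vector and maps $Y_\hbar(x)$, $\cS(x)$ on $V[[\hbar]]$ which define a quantum vertex algebra over $\C[\hbar]/(\hbar^n)$ modulo each $\hbar^n$, reduce to the vertex algebra $V$ modulo $\hbar$, and satisfy $\cS(x)\equiv1+\hbar s(x)$ modulo $\hbar^2$.
\end{de}

Associativity is not among the axioms in \cite{EK5}, but it follows from them by \cite[Proposition 1.4]{EK5}.

\subsection{Twists}
The next notion is a vertex algebra form of a Drinfeld twist. Twisting of vertex operator maps appears in \cite{Bor,EK5}, and twistors (see \cite[Section 2]{K2}) correspond to the case where $T^{12,3}$ and $T^{1,23}$ are products of the operators $T^{ij}$.

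\begin{de}
A {\em twist} of a vertex algebra $V$ is a linear map $T(x):V\ot V\to V\ot V\ot\C((x))$, together with $\R$-linear operators $T^{12,3}$ and $T^{1,23}$ on $V^{\ot3}\ot\R$, such that
\begin{enumerate}
\item[(T1)] $T(x)$ fixes $\vac\ot v$ and $v\ot\vac$ for all $v\in V$;
\item[(T2)] $T(x_{23})Y^{12}=Y^{12}T^{12,3}$ and $T(x_{13})Y^{23}=Y^{23}T^{1,23}$;
\item[(T3)] $T^{12,3}T^{12}=T^{1,23}T^{23}$.
\end{enumerate}
Define $T^{ij,k}$ and $T^{i,jk}$ by permuting the factors and the variables simultaneously. The twist is {\em symmetric} if its three operators are invertible, $T^{12,3}=T^{21,3}$ and $T^{1,23}=T^{1,32}$.
\end{de}

\begin{thm}\label{thm:twist}
Let $T$ be a twist of a vertex algebra $V$, and put $Y_T(x)=Y(x)T(x)$.

{\rm(a)} $V_T=(V,Y_T,\vac)$ is a nonlocal vertex algebra.

{\rm(b)} If $T(x)$ is invertible, then $V_T$ is $\cS$-local for $\cS(x)=T(x)^{-1}\sigma T(-x)\sigma$.

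{\rm(c)} If the twist is symmetric, then $(V_T,\cS)$ is a quantum vertex algebra.

\noindent The same statements hold over $\C[\hbar]/(\hbar^n)$.
\end{thm}

\begin{proof}
(a) The vacuum axioms follow from (T1), which also shows that $V_T$ has the same operator $\D$ as $V$. By \eqref{eq:nlva} for $V$, the maps $Y(x_{13})Y^{23}$ and $Y(x_{23})Y^{12}$ are two expansions of a single $\R$-linear map
$$G:V^{\ot3}\ot\R\to V[[x_{13},x_{23}]][x_{12}^{-1},x_{13}^{-1},x_{23}^{-1}].$$
Let $F^{123}$ be the operator in (T3). By (T2), the corresponding expansions of $GF^{123}(u\ot v\ot w)$ are
$$Y_T(u,x_{13})Y_T(v,x_{23})w\quad\text{and}\quad Y_T(Y_T(u,x_{12})v,x_{23})w.$$
Choose $k$ with $x^kY_T(u,x)v\in V[[x]]$. The second expansion shows that, for every $w$, the series $x_{12}^kGF^{123}(u\ot v\ot w)$ has no pole along $x_{12}=0$, so it lies in $V((x_{13},x_{23}))$. This gives both parts of \eqref{eq:nlva}.

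(b) Skew symmetry in $V$ gives
$$Y_T(x)\cS(x)=Y(x)\sigma T(-x)\sigma=e^{x\D}Y_T(-x)\sigma,$$
and Proposition \ref{prop:Li}(a) applies.

(c) We have $\cS^{ij}=(T^{ij})^{-1}T^{ji}$, whence unitarity. By symmetry,
$$\cS^{ij}=(F^{ijk})^{-1}F^{jik}=(F^{kij})^{-1}F^{kji}.$$
Along the chains $123,213,231,321$ and $123,132,312,321$, both sides of the Yang-Baxter equation therefore telescope to $(F^{123})^{-1}F^{321}$. By (T2),
$$\cS(x_{23})Y_T^{12}=Y^{12}(T^{12,3})^{-1}T^{3,12}T^{12}=Y_T^{12}(F^{123})^{-1}F^{312}=Y_T^{12}\cS^{23}\cS^{13},$$
which is the hexagon identity. Applied to $u\ot\vac\ot w$, it yields $\cS(x)(e^{z\D}\ot1)=(e^{z\D}\ot1)\cS(x+z)$, and the shift condition follows.
\end{proof}

\section{The algebras $\DV$ for a general nonlocal vertex bialgebra}

In this section, we remove the hypotheses of \cite[Theorem 3.6]{JKLT} as far as possible, and then show by an example that they cannot all be removed for an arbitrary vertex algebra.

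We keep the following setting from \cite{JKLT}. Let $V$ be a vertex algebra. Let $H$ be a nonlocal vertex bialgebra, that is, a nonlocal vertex algebra with a coalgebra structure $(\Delta,\varepsilon)$ consisting of homomorphisms. Let $\rho:V\to V\ot H$ be a right comodule structure which is a homomorphism of nonlocal vertex algebras. Let $\tau(\cdot,x):H\to\Hom(V,V\ot\C((x)))$ be an $H$-module structure such that $\tau(h,x)\vac=\varepsilon(h)\vac$ and
\begin{gather}
\tau(h,x)Y(u,z)=\sum Y(\tau(h_{(1)},x-z)u,z)\tau(h_{(2)},x),\label{eq:modalg}\\
\rho\,\tau(h,x)=(\tau(h,x)\ot1)\rho.\label{eq:compat}
\end{gather}
By \cite[Lemma 2.17]{JKLT},
\begin{equation}\label{eq:strong}
\tau(Y(h,z)k,x)=\tau(h,x+z)\tau(k,x)\qquad(h,k\in H).
\end{equation}
Set
$$T(x)(u\ot v)=\sum u_{(1)}\ot\tau(u_{(2)},x)v,$$
so that $\DV$ is $V$ with the vertex operator map $Y(x)T(x)$. Condition (T1) clearly holds.

\begin{lem}\label{lem:orders}
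We have $T^{12}T^{23}=T^{23}T^{12}$ and
\begin{align*}
T(x_{23})Y^{12}&=Y^{12}T^{13}T^{23}=Y^{12}T^{23}T^{13},\\
T(x_{13})Y^{23}&=Y^{23}T^{12}T^{13}=Y^{23}T^{13}T^{12}.
\end{align*}
\end{lem}

\begin{proof}
The first relation follows from \eqref{eq:compat}. The left equality in the first line follows from \eqref{eq:strong}, since $\rho$ is a homomorphism. The left equality in the second line follows from \eqref{eq:modalg} and coassociativity. Inserting the vacuum vector in these two equalities gives
$$T(x)(e^{z\D}\ot1)=(e^{z\D}\ot1)T(x+z),\qquad T(x)(1\ot e^{z\D})=(1\ot e^{z\D})T(x-z).$$
Put $Y^{21}(u\ot v\ot w)=Y(v,x_{21})u\ot w$. Skew symmetry says $Y^{12}=(e^{x_{12}\D}\ot1)Y^{21}$. Hence
$$T(x_{23})Y^{12}=(e^{x_{12}\D}\ot1)T(x_{13})Y^{21}=(e^{x_{12}\D}\ot1)Y^{21}T^{23}T^{13}=Y^{12}T^{23}T^{13}.$$
The same computation in the factors $2$ and $3$ proves the last equality.
\end{proof}

The main result of this section is the following. The use of injectivity of $Y(x)$ in part (c) parallels the proofs of cocommutativity for Hopf actions in \cite{DW,DRY}.

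\begin{thm}\label{thm:H}
Let $V$, $H$, $\rho$, $\tau$ be as above, with $H$ arbitrary.

{\rm(a)} $\DV$ is a nonlocal vertex algebra.

{\rm(b)} If $T(x)$ is invertible, then $\DV$ is a weak quantum vertex algebra with $\cS(x)=T(x)^{-1}\sigma T(-x)\sigma$. This is the case when $\tau$ has a convolution inverse $\tau^{-1}$, and then
$$\cS(x)(v\ot u)=\sum\tau(u_{(2)},-x)v_{(1)}\ot\tau^{-1}(v_{(2)},x)u_{(1)}.$$

{\rm(c)} If $T(x)$ is invertible and
\begin{equation}\label{eq:TT}
[T^{12},T^{13}]=0=[T^{13},T^{23}],
\end{equation}
then $(\DV,\cS)$ is a quantum vertex algebra. Condition \eqref{eq:TT} holds whenever $V$ is nondegenerate. It also holds when $H$ is cocommutative and all $\tau(h,x)$, $\tau(k,z)$ commute.

{\rm(d)} If $V$ is irreducible of countable dimension, then $T(x)$ is invertible and $(\DV,\cS)$ is a quantum vertex algebra.
\end{thm}

\begin{proof}
By Lemma \ref{lem:orders}, the operators $T^{12,3}=T^{13}T^{23}$ and $T^{1,23}=T^{13}T^{12}$ make $T$ a twist. If $\tau^{-1}$ exists, then $u\ot v\mapsto\sum u_{(1)}\ot\tau^{-1}(u_{(2)},x)v$ is inverse to $T(x)$, and \eqref{eq:compat} gives the formula for $\cS(x)$. For invertible $T(x)$, condition \eqref{eq:TT} says that the twist is symmetric. For nondegenerate $V$ it follows from Lemma \ref{lem:orders} and Remark \ref{rem:inj}, and in the commutative and cocommutative case it is immediate from the definition of $T$. So (a), (b) and (c) follow from Theorem \ref{thm:twist}.

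In (d), $V$ is nondegenerate, so \eqref{eq:TT} holds and only invertibility remains. Let $C\subset H$ be the smallest subspace with $\rho(V)\subset V\ot C$. It has countable dimension, and it is $\D$-stable because $\rho\D=(\D\ot1+1\ot\D)\rho$. Let $A$ be the $\C$-algebra generated by the operators $\tau(h,x)$, $h\in C$. Then $A$ is stable under $d/dx$, and it is commutative because $[T^{13},T^{23}]=0$.

Let $\chi:A\to\C$ be an algebra homomorphism, and put $\varphi(v)=\sum\chi(\tau(v_{(2)},x))v_{(1)}$. By \eqref{eq:strong},
$$\varphi(Y(u,z)v)=\sum\chi(\tau(u_{(2)},x+z))\,Y(u_{(1)},z)\varphi(v),$$
where $\chi$ is applied to the coefficients of the powers of $z$. Thus $\ker\varphi$ is a submodule of $V$. Since $\varphi(\vac)=\vac$, the map $\varphi$ is injective.

Now let $U$ be a finite-dimensional subcomodule of $V$. On $U\ot V\ot\C((x))$, the operator $T(x)$ is given by a matrix $T_U\in\End(U)\ot A$, and $\chi(\det T_U)=\det\varphi|_U\ne0$ for every $\chi$. As $A$ has countable dimension, all its residue fields are $\C$. Hence $\det T_U$ is a unit of $A$, and $T_U$ is invertible. Since $V$ is the union of such $U$, the operator $T(x)$ is invertible.
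\end{proof}

For degenerate $V$, commutativity of $\tau$ cannot be omitted, even if one is free to choose another operator $\cS(x)$:

\begin{prop}\label{prop:weak}
There exist $V$, $H$, $\rho$, $\tau$, with $H$ cocommutative and $T(x)$ invertible, such that the weak quantum vertex algebra $\DV$ is not a quantum vertex algebra for any operator.
\end{prop}

\begin{proof}
Let $P=S(\C[\D]\ot\C^2)$ and $Q=\C\oplus M$, where $M=\C[\D]u_1\oplus\C[\D]u_2$ and $M^2=0$. Let $V$ be the commutative vertex algebra $P\ot Q$, graded by $V^0=P$ and $V^1=P\ot M$. Let $H$ be the free associative algebra on the symbols $\partial^ng_i$ $(n\in\N,\ i=1,2)$. Declaring $g_1,g_2$ group-like makes $H$ a cocommutative differential bialgebra, hence a nonlocal vertex bialgebra with $Y(h,x)k=(e^{x\partial}h)k$.

Let $\rho$ be the homomorphism of differential algebras with $\rho(p)=p\ot1$ for $p\in P$ and $\rho(u_i)=u_i\ot g_i$. Let $\tau(g_i,x):V\to V\ot\C((x))$ be the algebra homomorphism which is the identity on $Q$, satisfies $\tau(g_i,x)\D=(\D-d/dx)\tau(g_i,x)$, and acts on $\C^2$ by $E_i(x)$, where
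$$E_1(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad E_2(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix}.$$
Extend $\tau$ to an algebra homomorphism on $H$ with $\tau(\partial h,x)=\frac{d}{dx}\tau(h,x)$. Relation \eqref{eq:modalg} holds for $g_1,g_2$ and is preserved by products and by $\partial$. Relation \eqref{eq:compat} holds because $\tau$ affects only $P$ and $\rho$ only $Q$. The operator $T(x)$ is triangular with respect to the order of derivatives in $M$, with invertible diagonal blocks, so it is invertible.

On the part of $V\ot V$ of degree at most $1$, the map $Y(x)$ is that of a free commutative vertex algebra. By Remark \ref{rem:inj}, the kernel of $Y(x)$, and hence that of $Y(x)T(x)$, is $V^1\ot V^1\ot\C((x))$.

Suppose that $\widetilde\cS(x)$ makes $\DV$ a quantum vertex algebra. By \eqref{eq:skew}, the image of $\widetilde\cS-\cS$ lies in this kernel. So $\widetilde\cS$ does not lower degrees, and its degree preserving part $B$ is a unitary solution of the Yang-Baxter equation which equals $\cS$ in degrees $0$ and $1$. On $V^1\ot V^0$ we have $B=T^{-1}$. The Yang-Baxter equation therefore gives
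$$T^{13}T^{23}B^{12}=B^{12}T^{23}T^{13}\quad\text{on }V^1\ot V^1\ot V^0.$$
Apply this to $u_1\ot u_2\ot w$ with $w\in\C^2$. By unitarity $B(x)(u_1\ot u_2)\neq0$. Among the tensors $\D^mu_i\ot\D^nu_j$ occurring in it with a nonzero coefficient in $P\ot P\ot\C((x))$, choose one with $m+n$ maximal. Comparing its coefficients on the two sides, we get
$$E_i(x_{13})E_j(x_{23})=E_2(x_{23})E_1(x_{13}).$$
Setting $x_{23}=0$ gives $i=1$, and setting $x_{13}=0$ gives $j=2$. But $E_1(x_{13})$ and $E_2(x_{23})$ do not commute, a contradiction.
\end{proof}

\begin{rem}\label{rem:abelian}
Under \eqref{eq:TT}, each of $T^{12},T^{21}$ commutes with each of $T^{13},T^{31}$, so $[\cS^{12},\cS^{13}]=0$. In the $\hbar$-adic setting, such operators can only quantize $r$-matrices with $[s^{12},s^{13}]=0$. The next section removes this restriction.
\end{rem}

\section{Quantization of classical $r$-matrices}

In this section, we recall the universal twist for Lie bialgebras, attach a Lie bialgebra to a classical $r$-matrix on a vertex algebra, and then combine the two to obtain a symmetric twist.

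\subsection{The universal twist}
Let $(\fb,\delta)$ be a Lie bialgebra, of any dimension, over a field $\K\supset\C$. Its double $\fb\oplus\fb^*$ is a Lie algebra with invariant form $\la\cdot,\cdot\ra$, in which
\begin{equation}\label{eq:double}
[\xi,\eta]=(\xi\ot\eta)\delta,\qquad[a,\xi]=(\xi\ot1)\delta(a)-\xi\circ\ad a
\end{equation}
for $a\in\fb$ and $\xi,\eta\in\fb^*$. A {\em Drinfeld-Yetter module} is a module $M$ for the double on which $\fb^*$ acts through a coaction $M\to\fb\ot M$. Let $\{a_i\}$ be a basis of $\fb$ with coordinate functionals $\{a^i\}$. Then the coaction is $m\mapsto\sum a_i\ot a^im$, a finite sum. The operators $r_{M,N}=\sum a_i\ot a^i$ on $M\ot N$ satisfy the classical Yang-Baxter equation.

A {\em normally ordered monomial} of degree $n$ is an operator on $M\ot N$ of the form
$$\sum_{i_1,\dots,i_n}a_{i_{\nu(1)}}\cdots a_{i_{\nu(k)}}a^{i_1}\cdots a^{i_l}\ot a_{i_{\nu(k+1)}}\cdots a_{i_{\nu(n)}}a^{i_{l+1}}\cdots a^{i_n},$$
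with $\nu$ a permutation. It consists of $n$ coactions followed by $n$ actions, and involves neither bracket nor cobracket. So it makes sense for any vector space $\fb$ with linear action and coaction maps on $M$ and $N$. It is also {\em natural}: linear maps $\fb\to\fb'$, $M\to M'$, $N\to N'$ which intertwine the actions and coactions intertwine the monomials. In particular, using $\fb\to\End M\oplus\End N$, we see that a monomial depends only on $r_{M,M}$, $r_{M,N}$, $r_{N,M}$ and $r_{N,N}$.

The following is due to Etingof and Kazhdan \cite{EK1,EK2}. We use it in the form given by \v Severa \cite{Sev}.

\begin{thm}\label{thm:EK}
Let $\Phi$ be a Drinfeld associator. There is a series $J=1+\sum_{n\ge1}\hbar^nJ_n$, where $J_n$ is a fixed $\C$-linear combination of normally ordered monomials and $J_1=\pm\frac12\sum a^i\ot a_i$, such that for all Lie bialgebras and Drinfeld-Yetter modules:
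\begin{enumerate}
\item[(J1)] $J_{M,\K}=J_{\K,M}=1$ for the trivial module $\K$;
\item[(J2)] with $t^{ij}=r^{ij}+r^{ji}$,
$$\Phi(\hbar t^{12},\hbar t^{23})J_{M_1\ot M_2,M_3}(J_{M_1,M_2}\ot1)=J_{M_1,M_2\ot M_3}(1\ot J_{M_2,M_3});$$
\item[(J3)] for modules $M,N$ over $\fb$ and $M',N'$ over $\fb'$, the operator $J_{M\ot M',N\ot N'}$ for $\fb\oplus\fb'$ is the tensor product of $J_{M,N}$ and $J_{M',N'}$.
\end{enumerate}
\end{thm}

We recall the construction, since (J3) is read off from it. Let $U=U(\fb)$ be the Drinfeld-Yetter module with $\fb^*\cdot1=0$. Then $J_{M,N}^{-1}$ is the composite
$$M\ot N\to(U\ot U)\ot(M\ot N)\to(U\ot M)\ot(U\ot N)\to M\ot N.$$
The first map inserts $1\ot1$. The second is composed of associators and one braiding $\sigma e^{\pm\hbar t/2}$. The third sends $u\ot m$ to $S(u)m$ in each factor, $S$ being the antipode. Properties (J1) and (J2) say that $M\mapsto(U\ot M)/\fb(U\ot M)\cong M$ is a monoidal functor \cite[Sections 3--5]{Sev}. For a direct sum, $U$ is a tensor product and each $t^{ij}$ is a sum of two commuting terms. As $\Phi$ and $e^{\pm\hbar t/2}$ are group-like, (J3) follows. Finally, each coefficient of $J$ is a universal expression in bracket, cobracket, action and coaction, and all such expressions are combinations of normally ordered monomials \cite[Section 5]{ATL}.

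\begin{lem}\label{lem:scalar}
The operator $J_{M,N}$ does not change when a scalar is added to $r_{M,M}$ or to $r_{N,N}$. It equals $1$ if $r_{M,N}=r_{N,M}=0$.
\end{lem}

\begin{proof}
Let $\K_\mu$ be the one-dimensional module for the one-dimensional Lie bialgebra $\K e$ on which $e$ acts as $1$ and the dual basis vector as $\mu$. The pair $(M\ot\K_\mu,N\ot\K)$ over $\fb\oplus\K e$ has the same four operators as $(M,N)$, except that $r_{M,M}$ becomes $r_{M,M}+\mu$. By (J3) and (J1) it has the same $J$. The case of $r_{N,N}$ is similar. For the second claim, use the pair $(M\ot\K,\K\ot N)$ over $\fb\oplus\fb$.
\end{proof}

The next lemma is the standard construction of a Lie bialgebra from an $r$-matrix (cf.\ \cite{EK1}).

\begin{lem}\label{lem:system}
Let $M_1,\dots,M_n$ be $\K$-vector spaces with linear maps $M_q\to\End(M_p)\ot M_q$, and let $r_{pq}$ be the resulting operators on $M_p\ot M_q$. Suppose that the classical Yang-Baxter equation holds on $M_p\ot M_q\ot M_l$ for all $p,q,l$, not necessarily distinct. Then the $M_p$ are Drinfeld-Yetter modules over a Lie bialgebra, with $r_{M_p,M_q}=r_{pq}$.
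\end{lem}

\begin{proof}
Put $M=\bigoplus M_p$. Let $\fb\subset\bigoplus\End M_p$ be the smallest subspace such that the given maps combine to a map $M\to\fb\ot M$. Then $\fb^*$ acts faithfully on $M$, and $\fb$ is spanned by the elements $a=\sum f(a^im)a_i$ with $m\in M$, $f\in M^*$. Taking this matrix coefficient in the third factor of the Yang-Baxter equation gives
$$\delta(a):=[a\ot1+1\ot a,r]=\sum f([a^i,a^j]m)\,a_i\ot a_j\in\Lambda^2\fb.$$
So $(\xi\ot\eta)\delta$ acts on $M$ as the commutator of $\xi$ and $\eta$, and faithfulness gives the co-Jacobi identity. Rewrite the definition of $\delta$ as
$$\sum[a,a_i]\ot a^i=\delta(a)-\sum a_i\ot[a,a^i].$$
Applying the second factor to vectors shows that $[a,\fb]\subset\fb$. Applying $\xi$ to the first factor gives the second relation in \eqref{eq:double}. Finally, $\delta$ is a cocycle since it is the coboundary of $r$.
\end{proof}

\subsection{The Lie bialgebra of a classical $r$-matrix}
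Let $V$ be a vertex algebra. Following \cite{EK5}, a {\em pseudo-derivation} is a linear map $X(x):V\to V\ot\C((x))$ such that
$$[X(x),Y(u,z)]=Y(X(x+z)u,z)\qquad(u\in V).$$
These form a Lie algebra $\PDer(V)$. They kill $\vac$, and $\partial X:=[\D,X]=-X'$. Thus $(e^{z\partial}X)(x)=X(x-z)$.

We say that $a\in\End V$ has {\em symbol} $a(z):V\to V\ot\C((z))$ if
\begin{equation}\label{eq:symbol}
aY(z)=Y(z)(a(z)\ot1+1\ot a).
\end{equation}
Evaluating on $u\ot\vac$ shows that the symbol is unique. The operators which have a symbol form a Lie algebra $\fN(V)$, stable under $\partial=\ad\D$. The map $a\mapsto a(z)$ is a Lie algebra homomorphism which commutes with $\ad\D$ and has kernel $\End_V(V)$. Since $e^{z\partial}a=e^{z\D}ae^{-z\D}$, skew symmetry turns \eqref{eq:symbol} into
\begin{equation}\label{eq:symbol2}
(e^{z\partial}a)Y(z)=Y(z)(a\ot1+1\ot a(-z)).
\end{equation}

Let $s$ be a classical $r$-matrix on $V$. By \eqref{eq:chex}, its {\em components} $u\mapsto(1\ot f)s(x)(u\ot v)$, for $v\in V$ and $f\in V^*$, are pseudo-derivations. Let $\fa$ be their span. We say that $s$ is of {\em finite type} if for each fixed $v$ they span a finite-dimensional space. This is automatic when $V$ is finitely generated, because a pseudo-derivation is determined by its values on generators.

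Assume that $s$ is of finite type. Then it is given by a linear map $\pi:V\to\fa\ot V$:
$$\pi(v)=\sum X_i\ot X^iv,\qquad s(x)=\sum X_i(x)\ot X^i,$$
where $\{X_i\}$ is a basis of $\fa$. Through $\pi$, the spaces $\fa^*$ and $\Hom(\fa,\C((z)))$ act faithfully on $V$ and $V\ot\C((z))$. Unitarity gives $s(z)=-\sum X^i\ot X_i(-z)$. Hence each $X\in\fa$ is the action of a unique element of $\Hom(\fa,\C((z)))$, again denoted by $X(z)$, and
\begin{equation}\label{eq:pair}
\la X(z),Z\ra=-\la Z(-z),X\ra\qquad(X,Z\in\fa).
\end{equation}
From \eqref{eq:chex} we also get $s(x_{13})Y^{23}=Y^{23}(s^{12}+s^{13})$. It follows that
\begin{equation}\label{eq:piD}
\pi(\vac)=0,\qquad\pi\D=(\partial\ot1+1\ot\D)\pi,\qquad\partial\fa\subset\fa,
\end{equation}
and that each $\xi\in\fa^*$ lies in $\fN(V)$, with symbol $\xi(z)=\xi\circ e^{z\partial}$. By \eqref{eq:pair},
\begin{equation}\label{eq:shift}
X(x)\circ e^{z\partial}=X(x+z)\qquad(X\in\fa).
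\end{equation}

\begin{de}\label{de:impl}
A classical $r$-matrix of finite type is {\em implementable} if there is a $\partial$-stable Lie subalgebra $\fp\subset\fN(V)$, containing $\fa^*$ and the scalars, such that every element of $\fa$ is the symbol of an element of $\fp$, unique up to adding a scalar.
\end{de}

For the rest of this section, $s$ is implementable.

\begin{lem}\label{lem:a}
The space $\fa$ is a Lie bialgebra, $V$ is a module for the Lie algebra $\fa^*$, and for $X\in\fa$, $\xi\in\fa^*$,
\begin{equation}\label{eq:mixed}
[X(z),\xi(z)]+(\xi\circ\ad X)(z)=\big((\xi\ot1)\delta(X)\big)(z).
\end{equation}
\end{lem}

\begin{proof}
Let $X=\sum f(X^iv)X_i$. Taking this matrix coefficient in the third factor of \eqref{eq:cybe}, we get
$$[X(x)\ot1+1\ot X(z),s(x-z)]=\sum f([X^i,X^j]v)\,X_i(x)\ot X_j(z).$$
This defines $\delta(X)\in\Lambda^2\fa$. As in Lemma \ref{lem:system}, $\fa^*$ is then a Lie algebra acting on $V$. The expansion of $s(x-z)$ in powers of $z$ is given by $\pi_z=(e^{z\partial}\ot1)\pi$. So the identity reads
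$$(\ad X\ot1)\pi_z+(1\ot X(z))\pi_z-\pi_zX(z)=\delta(X)$$
as maps $V\to(\PDer(V)\ot V)((z))$, the second factor of $\delta(X)$ acting with variable $z$. The coefficient of $z^0$ shows that $(\ad X\ot1)\pi(V)\subset\fa\ot V$, so $[X,\fa]\subset\fa$. Applying $\xi$ to the first factor gives \eqref{eq:mixed}. Again $\delta$ is a cocycle because it is a coboundary.
\end{proof}

Let $\ha$ consist of the elements of $\fp$ whose symbols lie in $\fa$. It is a central extension of $\fa$ by $\C c$, where $c$ is the identity operator of $V$. We identify $\fa^*$ with the annihilator of $c$ in $\ha^*$.

\begin{lem}\label{lem:ext}
The cobracket of $\fa$ lifts to a Lie bialgebra structure on $\ha$ such that:

{\rm(a)} $c$ is central in the double $\fd=\ha\oplus\ha^*$, and the given operators make $V$ a module for the codimension one ideal $\fd'=\ha\oplus\fa^*$;

{\rm(b)} $\partial$ is a derivation and a coderivation of $\ha$;

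{\rm(c)} there is $d\in\ha^*$ with $d(c)=1$ and $d\circ\partial=0$.
\end{lem}

\begin{proof}
The Lie algebra $\ha$ acts naturally on $\Hom(V,\fa\ot V)$, which contains $\fa\ot\ha$ as a submodule. For $a\in\ha$ with symbol $X$, consider
$$a\cdot\pi=(\ad X\ot1+1\ot a)\pi-\pi a.$$
For $\xi\in\fa^*$, the operator $(\xi\ot1)(a\cdot\pi)=\xi\circ\ad X+[a,\xi]$ lies in $\fp$, and by \eqref{eq:mixed} its symbol is $(\xi\ot1)\delta(X)$. Choose a lift $\gamma\in\fa\ot\ha$ of $\delta(X)$. Then $(\xi\ot1)(a\cdot\pi-\gamma)$ is a scalar for every $\xi$. Evaluating on $\vac$ shows that this scalar is $\xi(Z)$ for some $Z\in\fa$ independent of $\xi$. Thus $a\cdot\pi=\gamma+Z\ot c\in\fa\ot\ha$.

The projection $\Lambda^2\ha\to\fa\ot\ha$ is injective, and its image consists of the elements which are skew-symmetric in $\fa\ot\fa$. Let $\delta(a)\in\Lambda^2\ha$ be the preimage of $a\cdot\pi$. Then $\delta$ is a cocycle, $\delta(c)=0$, and
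\begin{equation}\label{eq:onV}
[a,\xi]=(\xi\ot1)\delta(a)-\xi\circ\ad a\quad\text{on }V\qquad(\xi\in\fa^*).
\end{equation}

Since $\fa^*$ has codimension one, it suffices to check the Jacobi identity in $\ha^*$ when two arguments lie in $\fa^*$. This amounts to showing that $\xi\cdot a=-(\xi\ot1)\delta(a)$ is a representation of $\fa^*$ on $\ha$. The element
$$\xi\cdot(\eta\cdot a)-\eta\cdot(\xi\cdot a)-[\xi,\eta]\cdot a$$
has image zero in $\fa$, so it is a scalar. By \eqref{eq:onV} and $\fa^*\vac=0$ we have $(\xi\cdot a)\vac=\xi a\vac$. Hence this scalar kills $\vac$, and it is zero.

So $\ha$ is a Lie bialgebra and $c$ is central in $\fd$. Then $\fd'=c^\perp$ contains $[\fd,\fd]$, and (a) follows from \eqref{eq:onV} and Lemma \ref{lem:a}. Part (b) follows from \eqref{eq:piD}.

For (c) we must show that $c\notin\partial\ha$. If $\partial a=c$, then the symbol $X$ of $a$ is constant. So $X$ is a derivation of $V$ which lies in $\fa^*\subset\fp$ and is its own symbol. Then $a-X$ is a scalar, and $\partial a=[\D,X]=0$, a contradiction.
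\end{proof}

Fix such a $d$. For $y\in\fd$ we define $y(z)\in\Hom(\ha,\C((z)))$ by linearity as follows. For $a\in\ha$, it is the symbol of $a$, viewed as a functional vanishing on $c$. For $\xi\in\ha^*$, it is $\xi\circ e^{z\partial}$. In particular $d(z)=d$.

\begin{lem}\label{lem:hom}
The map $y\mapsto y(z)$ is a homomorphism of Lie algebras, where the bracket of $\Hom(\ha,\C((z)))$ is dual to $\delta$.
\end{lem}

\begin{proof}
On $\fd'$ this is the symbol map, and on $\ha^*$ the claim follows from Lemma \ref{lem:ext}(b). It remains to treat the pairs $(a,d)$ with $a\in\ha$. Write $y_+$ for the $\ha$-component of $y$. For $a,b\in\ha$, put
$$e=[a,e^{z\partial}b]-e^{z\partial}[a(z),b]_+-[a,b(-z)]_+\in\ha((z)).$$
For every $\xi\in\ha^*$, invariance of the form, \eqref{eq:double} and \eqref{eq:pair} give
\begin{align*}
\la[a(z),\xi(z)],b\ra&=-\xi\big(e^{z\partial}[a(z),b]_+\big),\\
\la[a,\xi](z),b\ra&=\xi\big([a,b(-z)]_+\big)-\xi\big([a,e^{z\partial}b]\big).
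\end{align*}
The difference is $\xi(e)$, so we must show that $e=0$. We know that $\xi(e)=0$ for $\xi\in\fa^*$, so $e\in\C((z))c$. By \eqref{eq:symbol} and \eqref{eq:symbol2},
$$[a,e^{z\partial}b]\,Y(z)=Y(z)\big([a(z),b]\ot1+1\ot[a,b(-z)]\big).$$
Apply this to $\vac\ot\vac$. Since $\fa^*$ and $\D$ kill $\vac$, we obtain $e\vac=0$. Therefore $e=0$.
\end{proof}

\subsection{Construction of the twist}
Set
$$W=U(\fd)\ot_{U(\fd')}V=\bigoplus_{n\ge0}d^nV.$$
Every $w\in W$ is killed by the annihilator in $\ha^*$ of some finite-dimensional subspace of $\ha$. Indeed, this holds on $V$, and it passes from $w$ to $dw$ because $\xi dw=d\xi w+[\xi,d]w$ and $\xi\mapsto[\xi,d]$ is the transpose of an endomorphism of $\ha$. So $W$ is a Drinfeld-Yetter module over $\ha$, on which $c$ acts as $1$.

Take a basis $\{a_i\}$ of $\ha$ consisting of $c$ and a basis of $\ker d$. The functional dual to $c$ is then $d$, and the other $a^i$ lie in $\fa^*$. On $W\ot W$, put
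$$r=\sum a_i\ot a^i,\qquad s(z)=\sum a_i(z)\ot a^i=\sum\la a_j(z),a_i\ra\,a^i\ot a^j.$$
The second operator extends the given $s(z)$. It involves only $\fa^*$, and it is unitary by \eqref{eq:pair}.

Let $\K$ be the fraction field of $\R$, and let $W_1,W_2,W_3$ be copies of $W\ot\K$.

\begin{lem}\label{lem:points}
The operators $r_{pp}=r$ and $r_{pq}=s(x_{pq})$, $p\ne q$, satisfy the hypothesis of Lemma \ref{lem:system}.
\end{lem}

\begin{proof}
For $p=q=l$, use that $W$ is a Drinfeld-Yetter module. For distinct $p,q,l$, the left side of \eqref{eq:cybe} on $W^{\ot3}$ is the action of an $\R$-valued trilinear form on $\fa$, built from $\delta$ and the pairing \eqref{eq:pair}. This form acts as zero on $V^{\ot3}$, so it is zero.

Next, \eqref{eq:double} gives the identity
$$\sum[a_i,a_j]\ot a^i\ot a^j+\sum a_i\ot[a^i\ot1+1\ot a^i,r]=0$$
of maps $W\ot W\to\ha\ot W\ot W$. Apply the homomorphism $a\mapsto a(z)$ to the first factor. With the argument of $s$ written explicitly, we get
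$$[s^{12}(z),s^{13}(z)]+[s^{12}(z)+s^{13}(z),r^{23}]=0.$$
This is the case $p\ne q=l$. By unitarity, the cases $p=q\ne l$ and $p=l\ne q$ are the same identity, up to sign, with the factors taken in the orders $(3,1,2)$ and $(2,1,3)$.
\end{proof}

We can now prove the main result of the paper:

\begin{thm}\label{thm:main}
Let $s$ be an implementable classical $r$-matrix on a vertex algebra $V$. Then $(V,s)$ has a quantization. More precisely, there is a series $T(x)=1-\frac\hbar2s(x)+O(\hbar^2)$ which is a symmetric twist modulo every power of $\hbar$, and the quantization is
$$Y_\hbar(x)=Y(x)T(x),\qquad\cS(x)=T(x)^{-1}\sigma T(-x)\sigma.$$
\end{thm}

\begin{proof}
By Lemmas \ref{lem:system} and \ref{lem:points}, we may define
$$T(x_{12})=J_{W_1,W_2},\qquad T^{12,3}=J_{W_1\ot W_2,W_3},\qquad T^{1,23}=J_{W_1,W_2\ot W_3}.$$
These operators depend only on the $r_{pq}$. We may therefore compute their monomials using the vector space $\fb=\ha^{(1)}\oplus\ha^{(2)}\oplus\ha^{(3)}$, where $W_q$ coacts through the copy $\ha^{(q)}$ of $\ha$, and $a^{(q)}$ acts on $W_p$ as $a$ if $p=q$ and as $a(x_{pq})$ otherwise. This shows that each power of $\hbar$ in $T(x)$ has coefficients in $\C((x))$, that the other two operators have coefficients in $\R$, and that $T^{ij}=J_{W_i,W_j}$.

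The operators are invertible, being $1$ modulo $\hbar$. By naturality, $T^{12,3}=T^{21,3}$ and $T^{1,23}=T^{1,32}$. Unitarity of $s$ gives $t^{12}=t^{23}=0$ on $W_1\ot W_2\ot W_3$. So the associator in (J2) acts as $1$, and (T3) holds. It remains to prove that the operators preserve the tensor powers of $V$, and that (T1) and (T2) hold.

\smallskip
{\em Step 1: the operators preserve the tensor powers of $V$.}
Define a locally nilpotent operator $\theta$ on $W$ by $\theta(d^nv)=nd^{n-1}v$. Then $[\theta,d]=1$, and the formula
$$yd^nv=\sum_k\binom nkd^{n-k}\big((-\ad d)^ky\big)v\qquad(y\in\fd')$$
shows that $\theta$ commutes with $\fd'$. The only occurrence of $d$ in the operators $r_{pq}$ is the term $c\ot d$ of $r$. So conjugation by $e^\theta$ on $W_p$ replaces $r_{pp}$ by $r_{pp}+1$ and changes nothing else. By Lemma \ref{lem:scalar}, the three operators commute with $e^\theta$ acting on any one tensor factor. The fixed space of $e^\theta$ is $V$, which proves the claim.

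\smallskip
{\em Step 2: proof of {\rm(T1)}.}
The ideal $\fa^*$ of $\ha^*$ kills $\vac$, so it kills $\C[d]\vac$. The coaction on $\C[d]\vac$ is thus $c\ot d$. When a monomial is evaluated on $\vac\ot v\in W_1\ot W_2$, the coactions produce only $c^{(1)}$ and elements of $\ha^{(2)}$. The former acts as zero on $W_2$, and the latter act as zero on $\C[d]\vac\subset W_1$. The result is therefore unchanged if $r_{12}$ and $r_{21}$ are replaced by $0$. By Lemma \ref{lem:scalar}, $T(x)$ fixes $\vac\ot v$. The same argument applies to $v\ot\vac$.

\smallskip
{\em Step 3: extension of $Y(z)$.}
Put $\bar d=d\ot1+1\ot d$ and
$$N=\bigoplus_{n\ge0}\bar d^{\,n}(V\ot V)\subset W\ot W.$$
This space is stable under $\bar d$ and under $\fd'$ acting on either factor. Extend $Y(z)$ to a map $N\to W((z))$ by $Y(z)\bar d^{\,n}=d^nY(z)$. We claim that on $N$,
\begin{align}
yY(z)&=Y(z)(y(z)\ot1+1\ot y)&&(y\in\fd),\label{eq:N1}\\
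(e^{z\partial}a)Y(z)&=Y(z)(a\ot1+1\ot a(-z))&&(a\in\ha).\label{eq:N2}
\end{align}
Relation \eqref{eq:N1} holds for $y=d$ by definition, and for $y\in\fd'$ it holds on $V\ot V$. If it holds on a vector $w$ for all $y$, then it holds on $\bar dw$, since $y\mapsto y(z)\ot1+1\ot y$ is a homomorphism by Lemma \ref{lem:hom}. This proves \eqref{eq:N1}.

Extend $\partial$ to a derivation of $\fd$ by $\partial\xi=-\xi\circ\partial$, and extend $\D$ to $W$ by $\D d^nv=d^n\D v$. By \eqref{eq:piD} and $\partial d=0$, we have $[\D,y]=\partial y$ on $W$. Also $Y(z)=e^{z\D}Y(-z)\sigma$ on $N$. Hence \eqref{eq:N2} follows from \eqref{eq:N1}, just as \eqref{eq:symbol2} followed from \eqref{eq:symbol}.

\smallskip
{\em Step 4: proof of {\rm(T2)}.}
The elements $c^{(1)}$ and $c^{(2)}$ both act as $1$ on $W_1\ot W_2$ and as $0$ on $W_3$. So we may identify them in $\fb$ when computing $T^{12,3}$. After this identification, $d$ enters the coaction on $W_1\ot W_2$ only through $\bar d$, and $N\ot\R$ is stable under the action and the coaction. Put $z=x_{12}$ and
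$$\psi(a^{(1)})=(e^{z\partial}a)^{(2)},\qquad\psi(a^{(2)})=a^{(2)},\qquad\psi(a^{(3)})=a^{(3)}.$$
This respects the identification, since $\partial c=0$. We check that $\psi$, the map $Y(z):N\to W_2((z))$ and the identity of $W_3$ intertwine all actions and coactions, after expansion in powers of $z$.
\begin{itemize}
\item For the coaction on $N$, this is \eqref{eq:N1} with $y\in\ha^*$.
\item For the actions of $a^{(2)}$ and $a^{(1)}$ on $N$, it is \eqref{eq:N1} with $y=a$, and \eqref{eq:N2}.
\item For the action of $a^{(3)}$ on $N$, apply \eqref{eq:N1} to the coefficients of $a(x_{23})$, and use $a(x_{23})\circ e^{z\partial}=a(x_{13})$ from \eqref{eq:shift}.
\item On $W_3$, the only point to check is $a(x_{31})=(e^{z\partial}a)(x_{32})$, which holds as $x_{31}=x_{32}-z$.
\end{itemize}
On a given vector, all sums are finite in each power of $z$. By naturality, $Y^{12}$ intertwines each monomial for $(N,W_3)$ with the same monomial for $(W_2,W_3)$. Restricting to $V^{\ot3}$ gives $T(x_{23})Y^{12}=Y^{12}T^{12,3}$. The order of the two modules played no role, so the second identity of (T2) follows by renaming the indices.

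\smallskip
Finally, $T(x)=1\mp\frac\hbar2s(x)+O(\hbar^2)$ by the formula for $J_1$ and unitarity. Replacing $\hbar$ by $-\hbar$ if necessary, we obtain the minus sign. Then $\cS(x)=1+\hbar s(x)+O(\hbar^2)$, and Theorem \ref{thm:twist} completes the proof.
\end{proof}

\section{A classical $r$-matrix with no quantization}

In this section, we show that the hypothesis of Theorem \ref{thm:main} cannot simply be omitted.

Let $\g=\mathfrak{gl}_2$, and let $\Omega=\sum_\alpha e_\alpha\ot e^\alpha$ be the Casimir tensor of the trace form. Put
$$U=S^3\C^2,\qquad A=S(U)\subset V=S(\C[\D]\ot U),$$
where $V$ is a commutative vertex algebra with $Y(u,x)v=(e^{x\D}u)v$. The Lie algebra $\g[t]$ acts on the algebra $V$ by derivations, $a\ot t^n$ acting as the operator $a[n]$ with
$$a[n]\D^mu=m(m-1)\cdots(m-n+1)\D^{m-n}(au)\qquad(u\in U).$$
We have $[\D,a[n]]=-na[n-1]$. Hence $\sum_n\frac1{n!}f^{(n)}(x)a[n]$ is a pseudo-derivation for each $f\in\C((x))$. Since $\Omega/x$ is a unitary solution of the classical Yang-Baxter equation,
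$$s(x)=\frac{\Omega}{x+t_1-t_2},$$
expanded in nonnegative powers of $t_1$ and $t_2$, is a classical $r$-matrix on $V$.

\begin{thm}\label{thm:no}
The vertex algebra $V$ is finitely generated and nondegenerate, and $(V,s)$ has no quantization, even modulo $\hbar^3$.
\end{thm}

\begin{proof}
Nondegeneracy was noted in Remark \ref{rem:inj}. Suppose that $(Y_\hbar,\cS)$ is a quantization modulo $\hbar^3$. As $V$ is commutative, the modes $u_n$ of $Y_\hbar$ with $n\ge0$ are divisible by $\hbar$. For $u,v\in V$ and $n\geq 0$, write $u_nv\equiv\hbar\,u_{(n)}v$ modulo $\hbar^2$. Let $I$ be the ideal of the algebra $V$ generated by $\D V$, so that $V=A\oplus I$. Let $p(u,v)\in A$ be the class of $u_{(0)}v$ modulo $I$. For $u,v\in A$, put
$$\kappa(u,v)=\sum_\alpha(e_\alpha u)(e^\alpha v).$$

{\em Step 1: $p$ is a biderivation of $A$ with symmetric part $-\kappa/2$.}
Only modes $u^{(i)}_n$ with $n\ge0$ occur in \eqref{eq:comm}. So its term of order $\hbar$ is $[u_{(0)},Y(v,x)]=Y(u_{(0)}v,x)$. Hence $u_{(0)}$ is a derivation of the algebra $V$ commuting with $\D$, and $p(V,I)=0$. For $u\in A$ and $v\in V$, the residue of \eqref{eq:skew} gives at order $\hbar$
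$$u_{(0)}v+\sum_{\alpha}\sum_{n\ge0}\frac{\D^n(e_\alpha u)}{n!}\,e^\alpha[n]v\equiv-v_{(0)}u\pmod{\D V}.$$
Since $e^\alpha[0]$ preserves $I$, we get $p(I,A)=0$. For $u,v\in A$ we get $p(u,v)+p(v,u)=-\kappa(u,v)$. This proves the claim.

{\em Step 2: $p=-\kappa/2$ on $A\times A$.}
Apply the hexagon identity to $u\ot v\ot w\in A^{\ot3}$ and take the residue in $x_{12}$. Both sides contain the term $u_0v\ot w$. Modulo $\hbar^3$, the remaining terms involve only $s$ and the products $u_{(n)}v$. Their residue in $x_{23}$ gives
$$\sum_\alpha\Big(e_\alpha[0](u_{(0)}v)-(e_\alpha u)_{(0)}v-u_{(0)}(e_\alpha v)\Big)\ot e^\alpha w=0.$$
As $\g$ acts faithfully on $A$, it follows that $p$ is $\g$-invariant. Invariance under the center gives $p(U,U)\subset S^2U$. The simple $\mathfrak{sl}_2$-summands of $\Lambda^2U$ have dimensions $5$ and $1$, and those of $S^2U$ have dimensions $7$ and $3$. So the skew-symmetric part of $p$ vanishes on $U\times U$, and hence on $A\times A$.

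{\em Step 3: the contradiction.}
For $u,v\in A$ we have $s(x)(v\ot u)=x^{-1}\sum e_\alpha v\ot e^\alpha u$. The residue of \eqref{eq:comm} at order $\hbar^2$, applied to $w\in A$, is therefore
$$[u_{(0)},v_{(0)}]w-\sum_\alpha\sum_{n\ge0}\frac{\D^n(e_\alpha v)}{n!}\,(e^\alpha u)_{(n)}w=(u_{(0)}v)_{(0)}w.$$
Reduce modulo $I$, use Steps 1 and 2, and multiply by $4$:
$$\kappa(u,\kappa(v,w))-\kappa(v,\kappa(u,w))-\kappa(\kappa(u,v),w)+2\sum_\alpha(e_\alpha v)\kappa(e^\alpha u,w)=0.$$
The left side is the image of $u\ot v\ot w$ under the operator
\begin{align*}
&(\Omega^{12}+\Omega^{13})\Omega^{23}-(\Omega^{12}+\Omega^{23})\Omega^{13}-(\Omega^{13}+\Omega^{23})\Omega^{12}+2\Omega^{13}\Omega^{12}\\
&\qquad=[\Omega^{12}+\Omega^{13},\Omega^{23}]+[\Omega^{13},\Omega^{12}]=[\Omega^{13},\Omega^{12}],
\end{align*}
followed by multiplication. This tensor is a nonzero multiple of $e\wedge h\wedge f$, where $e,h,f$ is the standard basis of $\mathfrak{sl}_2$. So the determinant obtained by applying $e,h,f$ to $u,v,w$ vanishes for all $u,v,w\in A$.

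Choose a basis $y_0,\dots,y_3$ of $U$ with $ey_j=j(4-j)y_{j-1}$, $hy_j=(3-2j)y_j$ and $fy_j=y_{j+1}$. For $(u,v,w)=(y_0,y_1,y_2)$, the determinant is
$$\det\begin{pmatrix}0&3y_0&4y_1\\3y_0&y_1&-y_2\\y_1&y_2&y_3\end{pmatrix}.$$
Its coefficient of $y_0^2y_3$ is $-9$, a contradiction.
\end{proof}

\begin{rem}
The identity in Step 3 is of the kind that defines quasi-Poisson structures \cite{AKM}. The example is also parallel to the known fact that the braided symmetric algebra of the four-dimensional simple $U_q(\mathfrak{sl}_2)$-module is not a flat deformation (see \cite{BZ}).
\end{rem}

\section{Quantizations of rational, lattice and affine vertex algebras}

In this section, we verify implementability in three situations. In the first, no condition at all is placed on the $r$-matrix.

\begin{thm}\label{thm:rigid}
Let $V$ be a finitely generated vertex algebra with $\End_V(V)=\C$ and $\Ext_V^1(V,V)=0$. Then every classical $r$-matrix on $V$ has a quantization.
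\end{thm}

\begin{proof}
Take $\fp=\fN(V)$. The symbol map has kernel $\C$, so it suffices to show that each $X\in\PDer(V)$ is a symbol. We use Li's deformation of modules by pseudo-automorphisms \cite{Li3}. Let $\epsilon^2=0$, and regard $\C((t))$ as a commutative vertex algebra with derivation $d/dt$. The map $u\mapsto u+\epsilon X(t)u$ is a homomorphism $V\to V\ot\C((t))[\epsilon]$, and the target acts on $V[\epsilon]$ by $u\ot f\mapsto f(z)Y(u,z)$. Hence
$$u\mapsto Y(u,z)+\epsilon Y(X(z)u,z)$$
makes $V[\epsilon]$ a $V$-module, which is an extension of $V$ by $V$. It has a splitting $v\mapsto v+\epsilon av$. That this is a module map means $[a,Y(u,z)]=Y(X(z)u,z)$. So $X$ is the symbol of $a$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{coro}\label{cor:lattice}
Every classical $r$-matrix on a finitely generated simple rational vertex operator algebra has a quantization. The same holds for the vertex algebra $V_L$ of any nondegenerate even lattice $L$.
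\end{coro}

\begin{proof}
In both cases $V$ is finitely generated and irreducible of countable dimension, so $\End_V(V)=\C$. For a vertex operator algebra, an extension of $V$ by $V$ is graded by the generalized eigenspaces of $L(0)$, and the grading is bounded below. It is thus an admissible module, and it splits if $V$ is rational. Every $V_L$-module is completely reducible by \cite{DLM}.
\end{proof}

\begin{thm}
On a finitely generated vertex algebra $V$, every classical $r$-matrix with values in $V\ot V\ot\C[[x]]$ has a quantization.
\end{thm}

\begin{proof}
Take $\fp=\{a\in\fN(V)\mid a\vac\in\C\vac\}$. This is a $\partial$-stable Lie subalgebra containing $\fa^*$. An element of $\End_V(V)$ is determined by its value on $\vac$, so $\fp\cap\End_V(V)=\C$. Each $X\in\fa$ is the symbol of $X(0)\in\fp$.
\end{proof}

Now let $\g$ be a finite-dimensional simple Lie algebra with invariant form $(\cdot,\cdot)$. We say that a vertex algebra $V$ {\em contains $\g$-currents of level $k\in\C$} if $\g\subset V$ and, for $a,b\in\g$,
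$$a_0b=[a,b],\qquad a_1b=k(a,b)\vac,\qquad a_nb=0\quad(n\ge2).$$
Then $a\ot f(t)\in\g\ot\C((t))$ acts on $V$ as $\Res_tf(t)Y(a,t)$. By the commutator formula, its symbol is the pseudo-derivation $\sum_n\frac1{n!}f^{(n)}(z)a_n$. As in \cite[\S 1.8]{EK5}, a unitary solution $\varrho(x)\in\g\ot\g\ot\C((x))$ of the classical Yang-Baxter equation defines a classical $r$-matrix $s(x)=\varrho(x+t_1-t_2)$ on $V$.

\begin{thm}
For all $\g$, $k$, $V$ and $\varrho$ as above, $(V,s)$ has a quantization.
\end{thm}

\begin{proof}
For fixed $v$, almost all $a_n$ with $a$ in a basis of $\g$ and $n\ge0$ kill $v$, so $s$ is of finite type. Let $\fp$ be spanned by the scalars and the image of $\g\ot\C((t))$. It is a $\partial$-stable Lie subalgebra of $\fN(V)$. Expanding $\varrho(x+t_1-t_2)$ in powers of $t_2$ shows that the components of $s$ are symbols of elements of $\g\ot\C((t))$, and that $\fa^*$ acts through $\g\ot\C[[t]]$. Finally, the symbol of $\sum_ja^{(j)}\ot f_j$ sends $b\in\g$ to $\sum_jf_j(z)[a^{(j)},b]$ modulo $\C((z))\vac$. Since $\g$ has trivial center, only scalars in $\fp$ have zero symbol.
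\end{proof}

\begin{rem}
The last theorem includes the exceptional types, the critical level, and all quotients and extensions of affine vertex algebras. If $L$ is a root lattice of type $A$, $D$ or $E$ and $\varrho(x)=\Omega/x$, then $[s^{12},s^{13}]\ne0$ on $V_L$. By Remark \ref{rem:abelian}, the resulting quantum vertex algebra is not among the deformations of $V_L$ constructed in \cite{JKLT,JKLT2}.
\end{rem}

\begin{rem}
Implementability is a sufficient condition, and we do not claim that it is necessary. In particular, we have not decided whether every classical $r$-matrix can be quantized on a simple vertex operator algebra with $\Ext^1_V(V,V)\ne0$, such as a Heisenberg vertex operator algebra.
\end{rem}

\end{document}
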